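\documentclass[12pt,a4paper]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{latexsym,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\dimo}{\noindent \emph{Proof. }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}

\begin{document}

\title{Two-sided estimations of trisection genus via gem theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\it Gems} are edge-colored graphs that encode compact PL manifolds. Casali and Cristofori bounded the trisection genus of a closed 4-manifold $X$ by the regular genus of $X$, or of the complement of one 4-dimensional handlebody in $X$. We prove that:
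\begin{itemize}
\item the bound holds for the complement of any number of disjoint handlebodies;
\item for a suitable choice of at most two handlebodies it is at most twice the trisection genus, and the factor two is optimal;
\item with at most one handlebody it can be arbitrarily large for all choices, already when the trisection genus is three.
\end{itemize}
We also lower the bound by a correction term defined on the graph. The corrected bound is attained for every closed 4-manifold.
\end{abstract}

\section{Introduction}

A trisection of a closed smooth 4-manifold $X$, in the sense of Gay and Kirby \cite{GK}, splits $X$ into three 4-dimensional handlebodies which meet pairwise in 3-dimensional handlebodies with a common boundary. The least genus of this boundary surface is the {\it trisection genus} $g_T(X)$, a four-dimensional counterpart of the Heegaard genus.

{\it Gem theory} offers a second counterpart. It describes compact PL manifolds by edge-colored graphs, whose embeddings into surfaces define the {\it regular genus} $\mathcal G$. On closed 3-manifolds this invariant agrees with the Heegaard genus \cite{Gagliardi}.

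Trisections were first derived from gems by Spreer and Tillmann \cite{ST}, who relied on the tricolorings of Bell, Hass, Rubinstein and Tillmann \cite{BHRT}. The construction was developed in \cite{CC1}, \cite{CC2} and \cite{MT}. The best comparison between the two invariants known to us is due to Casali and Cristofori \cite{CC}. To state it, call a compact 4-manifold $M$ {\it admissible} if every component of $\partial M$ is a connected sum of $\mathbb S^2$-bundles over $\mathbb S^1$. Gluing a 4-dimensional handlebody to each component gives a closed manifold $\bar M$, which does not depend on the gluing maps (\cite{LP}, \cite{MN}). For a closed 4-manifold $X$ and $h\in\{0,1,2,\dots,\infty\}$, set
$$\mathcal G_h(X)=\min\{\mathcal G(M)\ \vert\ M \text{ admissible with at most } h \text{ boundary components},\ \bar M\cong X\}.$$
Thus $\mathcal G(X)=\mathcal G_0(X)\ge \mathcal G_1(X)\ge \mathcal G_2(X)\ge\mathcal G_\infty(X)$, and the main theorem of \cite{CC} reads
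$$g_T(X)\le \mathcal G_1(X).$$

We remove the restriction to empty or connected boundary. This replaces a bound that can be arbitrarily far from the truth by one that is always within a factor of two. Below, $rk(X)$ is the rank of $\pi_1(X)$.

\begin{theorem}\label{thm:main} \
\begin{itemize}
\item[(a)] For every closed $4$-manifold $X$, orientable or not,
$$g_T(X)\ \le\ \mathcal G_\infty(X)\ \le\ \mathcal G_2(X)\ \le\ \frac{5g_T(X)+\chi(X)-2}{3}\ \le\ 2g_T(X)-rk(X).$$
\item[(b)] For all integers $0\le g\le G\le 2g$ there is a closed $4$-manifold $X$ with $g_T(X)=g$ and $\mathcal G_\infty(X)=\mathcal G_2(X)=G$.
\item[(c)] The spun lens space $S_q$ with fundamental group $\mathbb Z_q$ $(q\ge 2)$ satisfies
$$g_T(S_q)=3,\qquad \mathcal G_\infty(S_q)=\mathcal G_2(S_q)=5,\qquad \mathcal G_1(S_q)\ge 2+2\log_6 q.$$
\end{itemize}
\end{theorem}

Parts (a) and (b) determine exactly which pairs $(g_T,\mathcal G_\infty)$ occur. By part (c), no function of $g_T$ bounds $\mathcal G_1$, so a two-sided estimation does need two boundary components.

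The remaining gap can be closed on the graph itself. Given a gem $\G$ and a cyclic permutation $\e$ of its colors, let $\rho_\e(\G)$ be the genus of the associated embedding surface. In Definition \ref{def:d} we introduce an integer $d_\e(\G)\ge 0$, which counts disjoint pairs of bicolored cycles crossing once on that surface.

\begin{theorem}\label{thm:exact}
For every gem $\G$ of an admissible $4$-manifold $M$ and every cyclic permutation $\e$,
$$g_T(\bar M)\le \rho_\e(\G)-d_\e(\G).$$
For every closed $4$-manifold $X$, equality holds for a suitable choice of $M$, $\G$ and $\e$, where $\bar M\cong X$ and $\partial M$ has at most two components.
\end{theorem}

We do not prove that the correction term is positive on the gems that realize the regular genus. In particular, we do not characterize the manifolds with $g_T=\mathcal G$: see Remark \ref{rem:open}.

\medskip
Section \ref{s:basic} collects the necessary notions on gems and trisections. In Section \ref{s:gems-to-tris} a single round of edge subdivisions produces a trisection from a gem with any number of singular vertices. Section \ref{s:tris-to-gems} goes in the opposite direction, by realizing five prescribed systems of curves as bicolored cycles of a gem. The estimations are proved in Section \ref{s:estimations}.

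\section{Basic notions on gems and trisections}\label{s:basic}

We work in the PL category, which in dimension four is equivalent to the smooth one. Manifolds of dimension three and four are compact and connected, and their spherical boundary components are capped off by balls. The {\it genus} of a closed connected surface $\Sigma$ means $1-\chi(\Sigma)/2$, also when $\Sigma$ is non-orientable.

A {\it system of curves} $c$ on $\Sigma$ is a finite, possibly empty, family of disjoint two-sided simple closed curves. We write $\Sigma/c$ for the surface obtained by cutting along $c$ and capping off with disks, and call $c$ a {\it cut system} if $\Sigma/c\cong\mathbb S^2$. For the background on gems see \cite{FGG} and \cite{CCGr}.

\begin{definition}{\em An {\it $(n+1)$-colored graph} is a finite loopless multigraph $\G$ whose edges are colored by $\Delta_n=\{0,\dots,n\}$, so that each vertex meets exactly one edge of each color. For $B\subseteq\Delta_n$, the {\it $B$-residues} are the components of the subgraph formed by the edges with colors in $B$, and $g_B$ is their number. We set $\hat\jmath=\Delta_n\setminus\{j\}$, and call the $\{i,j\}$-residues {\it $\{i,j\}$-cycles}.}
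\end{definition}

The graph $\G$ {\it represents} a pseudocomplex $K(\G)$, which has one $n$-simplex, with vertices labelled by $\Delta_n$, for each vertex of $\G$. An edge of color $j$ prescribes the label-preserving gluing of two facets opposite to the label $j$. The simplices with label set $\Delta_n\setminus B$ correspond to the $B$-residues, which represent their links.

A connected 5-colored graph is a {\it gem} of the 4-manifold $M$ if $|K(\G)|$ is the space $\widehat M$ obtained by coning off each component of $\partial M$. This happens for some $M$ exactly when all residues with three colors represent $\mathbb S^2$. The components of $\partial M$ are then the 3-manifolds other than $\mathbb S^3$ represented by the $\hat\jmath$-residues. The corresponding vertices of $K(\G)$, and their labels, are called {\it singular}.

A cyclic permutation $\e$ of the colors determines the {\it regular embedding} of $\G$ into a closed surface $F_\e(\G)$, whose regions are bounded by the cycles with two consecutive colors. The genus of $F_\e(\G)$ is denoted by $\rho_\e(\G)$. The {\it regular genus} $\mathcal G(M)$ is the minimum of $\rho_\e(\G)$ over all gems $\G$ of $M$ and all $\e$.

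After renaming the colors {\it we always assume $\e=(0,1,2,3,4)$}, and we read colors modulo 5. We remain free to shift all colors cyclically. If $\G$ has $2p$ vertices, then
\begin{equation}\label{eq:rho}
2-2\rho_\e(\G)=\sum_{j\in\mathbb Z_5}g_{j,j+1}-3p.
\end{equation}

It is convenient to use the dual picture of the regular embedding.

\begin{definition}{\em A {\it tile} is a pentagon whose corners have {\it types} $0,1,2,3,4$ in cyclic order. Its {\it $j$-side} joins the corners of types $j$ and $j+1$. A {\it tiling} of a surface is a decomposition into tiles, glued along sides so that the types match. The union of all $j$-sides is a graph $\Theta_j$, and $N_j$ denotes a small regular neighbourhood of $\Theta_j$.}
\end{definition}

The surface $F_\e(\G)$ is obtained by taking one tile for each vertex of $\G$ and gluing two $j$-sides for each edge of color $j$. Conversely, the dual graph of a tiling of a closed connected surface $\Sigma$ is a 5-colored graph $\G$ with $F_\e(\G)=\Sigma$.

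\begin{lemma}\label{lem:residues}
Let $\G$ be a connected $5$-colored graph, $\Sigma=F_\e(\G)$ and $j\in\mathbb Z_5$.
\begin{itemize}
\item[(i)] The $\{j-1,j+1\}$-cycles are isotopic in $\Sigma\setminus(\Theta_{j+2}\cup\Theta_{j+3})$ to the components of $\partial N_j$.
\item[(ii)] Capping off $N_j$ gives the surfaces represented by the $\{j-1,j,j+1\}$-residues. Capping off $\overline{\Sigma\setminus(N_j\cup N_{j+2})}$ gives those represented by the $\{j+1,j+3,j+4\}$-residues.
\item[(iii)] Capping off $\overline{\Sigma\setminus N_j}$ gives the surfaces into which the $\hat\jmath$-residues regularly embed with respect to $(j+1,j+2,j+3,j+4)$.
\end{itemize}
\end{lemma}

\dimo In each tile, $N_j$ is a rectangular collar of the $j$-side, and the $\{j-1,j+1\}$-cycle runs parallel to the inner side of this collar. This proves (i).

Capping off a boundary circle amounts to shrinking it to a point. Shrinking the inner side of the collar turns it into a triangle with sides $j-1,j,j+1$. Shrinking the sides $j$ and $j+2$ of a tile gives a triangle with sides $j+1,j+3,j+4$. Shrinking only the side $j$ gives a square with sides $j+1,\dots,j+4$. In each case these polygons are glued as the residues prescribe. \qed

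We use two standard facts on gems.
\begin{itemize}
\item[(G1)] If a 4-colored graph represents a closed 3-manifold, its regular embedding surface with respect to $(a,b,c,d)$ is a Heegaard surface. The $\{a,c\}$-cycles bound disks on one side, and the $\{b,d\}$-cycles on the other \cite{Gagliardi}.
\item[(G2)] If a gem has several $\hat\jmath$-residues and $j$ is not singular, some edge of color $j$ joins two of them. Cancelling this {\it 1-dipole} gives a smaller gem of the same manifold, with the same singular labels and the same $\rho_\e$ (\cite{FGG}, \cite{CCGr}).
\end{itemize}

\begin{definition}{\em (\cite{GK}, \cite{MSZ}, \cite{MN}) A {\it $(g;k_0,k_1,k_2)$-trisection} of a closed 4-manifold $X$ is a decomposition $X=H_0\cup H_1\cup H_2$ into 4-dimensional handlebodies of genera $k_0,k_1,k_2$, with disjoint interiors, such that each $H_{ab}=H_a\cap H_b$ is a 3-dimensional handlebody of genus $g$ bounded by the {\it central surface} $H_0\cap H_1\cap H_2$. A {\it diagram} of the trisection consists of the central surface and three cut systems bounding disks in the three handlebodies $H_{ab}$.}
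\end{definition}

All these pieces are orientable if $X$ is, and non-orientable otherwise \cite{ST}. We also need the following facts.
\begin{itemize}
\item[(T1)] One has $\chi(X)=2+g-k_0-k_1-k_2$ and $rk(X)\le k_a\le g$. Hence $g_T(X)\ge\chi(X)-2+3\,rk(X)$ (see \cite{CT}).
\item[(T2)] Three cut systems, any two of which form a Heegaard diagram of $\mathbb S^3$ or of a connected sum of $\mathbb S^2$-bundles over $\mathbb S^1$, are a diagram of a trisection of a unique closed 4-manifold. Connected sums of diagrams give connected sums of manifolds (\cite{GK}, \cite{MN}).
\item[(T3)] A genus $g$ Heegaard splitting of a connected sum of $k\ge0$ $\mathbb S^2$-bundles over $\mathbb S^1$ has a {\it standard} diagram $(\alpha,\beta)$. In it, $\alpha_i$ crosses $\beta_i$ once for $i\le g-k$, there are no other intersections, and $\alpha_i$ is parallel to $\beta_i$ for $i>g-k$ (\cite{W}, \cite{MN}).
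\end{itemize}

\section{Trisections from gems with several singular vertices}\label{s:gems-to-tris}

In \cite{CC} the labels are grouped as $\{4\}$, $\{0,2\}$, $\{1,3\}$, there is only one vertex labelled 4, and the resulting decomposition is stabilized along suitable edges of the gem. We start from the same grouping, but subdivide the complex instead. No condition on the number or the labels of the singular vertices is then needed.

\begin{proposition}\label{prop:decomposition}
Let $\G$ be a gem of an arbitrary compact $4$-manifold $M$. There is a decomposition $\widehat M=\widehat H_0\cup\widehat H_1\cup\widehat H_2$, into pieces with disjoint interiors, such that:
\begin{itemize}
\item[(i)] the triple intersection is the tiled surface $\Sigma=F_\e(\G)$;
\item[(ii)] the pieces are regular neighbourhoods of three connected graphs, which together contain all vertices of $K(\G)$; the graph of $\widehat H_1$ is spanned by the vertices labelled $0$ and $2$;
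\item[(iii)] each $H_{ab}=\widehat H_a\cap\widehat H_b$ is a $3$-dimensional handlebody bounded by $\Sigma$;
\item[(iv)] every loop in $\Theta_j$ is null-homotopic in $H_{02}$ if $j\in\{1,4\}$, in $H_{12}$ if $j\in\{0,3\}$, and in $H_{01}$ if $j\in\{2,4\}$.
\end{itemize}
\end{proposition}

\dimo We denote simplices by their labels. Let $K'$ be the stellar subdivision of $K=K(\G)$ at all edges $[1,2]$, and give the new vertices the label $*$. Every 4-simplex of $K$ has exactly one such edge, so it splits into two simplices $[0,1,3,4,*]$ and $[0,2,3,4,*]$. Set
$$P_0=\{4,*\},\qquad P_1=\{0,2\},\qquad P_2=\{1,3\}.$$
Each 4-simplex of $K'$ has two labels in two of these sets and one label in the third. This is a tricoloring in the sense of \cite{BHRT}.

Let $t_a$ be the sum of the barycentric coordinates with labels in $P_a$, and put $\widehat H_a=\{t_a=\max(t_0,t_1,t_2)\}$. These sets are the preimages of the dual cells of a triangle under a simplicial map. So, as in \cite[Section 3]{BHRT}:
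\begin{itemize}
\item[-] $\widehat H_a$ is a derived neighbourhood of the graph $\{t_a=1\}$;
\item[-] the triple intersection $\Sigma$ is a closed surface, with one square in each 4-simplex of $K'$;
\item[-] $H_{ab}$ is a 3-manifold bounded by $\Sigma$, which collapses, simplex by simplex, onto the cubical complex $Q_{ab}=\{t_a=t_b=1/2\}$.
\end{itemize}
The singular vertices do not affect this description, since they lie in the three graphs, away from the sets $H_{ab}$. The $r$-cells of $Q_{ab}$ correspond to the $(r+1)$-simplices of $K'$ whose labels lie in $P_a\cup P_b$ and meet both sets.

The vertices of $\Sigma$ lie in the triangles having one label in each $P_a$. Within a 4-simplex of $K$, the two squares share an edge and form a disk. The boundary of this disk meets such triangles in the order
$$[2,3,*]\ \overset{0}{\longrightarrow}\ [2,3,4]\ \overset{1}{\longrightarrow}\ [0,3,4]\ \overset{2}{\longrightarrow}\ [0,1,4]\ \overset{3}{\longrightarrow}\ [0,1,*]\ \overset{4}{\longrightarrow}\ [0,3,*]\ \overset{4}{\longrightarrow}\ [2,3,*],$$
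where an arrow marked $j$ lies in the facet opposite to the label $j$. Hence the disk is a tile, and these tiles are glued according to $\G$. This proves (i).

In particular $\Sigma$ is connected. Each $\widehat H_a$ and each $H_{ab}$ meets every 4-simplex of $K'$ in a convex set containing a square of $\Sigma$, so it is connected too. This proves (ii).

For (iii) it suffices to collapse each $Q_{ab}$ to a graph. No simplex of $K'$ has both labels 1 and 2, so $Q_{12}$ is already a graph. The squares of $Q_{01}$ correspond to the tetrahedra $[0,2,4,*]$. The face $[0,4,*]$ of such a tetrahedron is the triangle that divides a tetrahedron $[0,1,2,4]$ of $K$ into its halves $[0,1,4,*]$ and $[0,2,4,*]$. It therefore belongs to only one tetrahedron $[0,2,4,*]$. So every square of $Q_{01}$ has a free edge. The same holds for $Q_{02}$, by using the face $[3,4,*]$ of $[1,3,4,*]$.

For (iv), let $K(\hat\jmath)$ be the subcomplex of $K$ spanned by the labels other than $j$. It contains $\Theta_j$, and $H_{ab}\cap K(\hat\jmath)$ deformation retracts onto $Q_{ab}\cap K(\hat\jmath)$. We check that the latter is a forest in the six cases of the statement. The sets
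$$Q_{02}\cap K(\hat1),\qquad Q_{12}\cap K(\hat0),\qquad Q_{12}\cap K(\hat3),\qquad Q_{01}\cap K(\hat2)$$
consist of the midpoints of the edges $[3,4]$, $[2,3]$, $[0,1]$ and $[0,4]$ respectively. The set $Q_{01}\cap K(\hat4)$ is a graph whose edges correspond to the triangles $[0,2,*]$. Each of its edges has an end of degree one, because an edge $[0,*]$ divides a triangle $[0,1,2]$ of $K$ and so lies in only one triangle $[0,2,*]$. For $Q_{02}\cap K(\hat4)$, use the triangles $[1,3,*]$ and their edges $[3,*]$ in the same way. \qed

Each $\widehat H_a$ consists of the cones on the links of its vertices, joined by 1-handles. If $M$ is admissible, replacing the cones at the singular vertices by handlebodies turns $\widehat M$ into $\bar M$, and each $\widehat H_a$ into a handlebody $H_a$. This gives the following.

\begin{corollary}\label{cor:trisection}
If $\G$ is a gem of an admissible $4$-manifold $M$, then $\bar M$ has a trisection of genus $\rho_\e(\G)$, whose central surface and $3$-dimensional handlebodies are those of Proposition \ref{prop:decomposition}. \qed
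\end{corollary}

To lower the genus we use the usual destabilization of trisections (\cite{GK}, \cite{MSZ}), in the following form.

\begin{lemma}\label{lem:destab}
Suppose that the central surface $\Sigma$ of a trisection of $X$ contains disjoint once-punctured tori $T_1,\dots,T_d$, and that $T_i$ contains curves $m_i$ and $u_i$ crossing once. Assume that $m_i$ bounds disks in $H_{01}$ and $H_{02}$, and that $u_i$ bounds a disk in $H_{12}$. Let $F=\Sigma/m=\Sigma/u$ be the surface obtained by replacing each $T_i$ with a disk. Then $X$ has a trisection with central surface $F$, whose $3$-dimensional handlebodies are obtained by cutting along the disks bounded by these curves.
\end{lemma}

\dimo For each of the three cut handlebodies, choose a cut system on $F$ which bounds disks in it and avoids the $d$ disks replacing the $T_i$. Adding $m$, $m$ and $u$ respectively gives a diagram of the original trisection. It is the connected sum of the diagram on $F$ with $d$ genus one diagrams $(m_i,m_i,u_i)$ of $\mathbb S^4$. Each of the three 3-manifolds described on $F$ is a connected summand of some $\partial H_a$. Hence it is $\mathbb S^3$ or a connected sum of $\mathbb S^2$-bundles over $\mathbb S^1$. Now apply (T2). \qed

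\begin{definition}\label{def:d}{\em A {\it $j$-pair} of a gem $\G$ consists of two curves on $F_\e(\G)$ which cross exactly once and are isotopic to a $\{j-1,j+1\}$-cycle and to a $\{j,j+2\}$-cycle respectively. We denote by $d_\e(\G)$ the largest $d$ such that, for some $j$, there are $d$ pairwise disjoint $j$-pairs.}
\end{definition}

For instance, a $\{j-1,j+1\}$-cycle and a $\{j,j+2\}$-cycle with exactly one common vertex form a $j$-pair.

\begin{proposition}\label{prop:upper}
If $\G$ is a gem of an admissible $4$-manifold $M$, then $g_T(\bar M)\le\rho_\e(\G)-d_\e(\G)$.
\end{proposition}

\dimo After a shift of the colors, there are $d_\e(\G)$ disjoint 4-pairs. Their regular neighbourhoods are once-punctured tori. By Lemma \ref{lem:residues}(i), the first curve of each pair is homotopic into $\Theta_4$ and the second into $\Theta_0$. By Proposition \ref{prop:decomposition}(iv) and Dehn's lemma, the first bounds disks in $H_{01}$ and $H_{02}$, and the second bounds a disk in $H_{12}$. Apply Lemma \ref{lem:destab} to the trisection of Corollary \ref{cor:trisection}. \qed

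\section{From trisection diagrams to gems}\label{s:tris-to-gems}

We first show that gems can be built from curves on a surface without changing the surface.

\begin{definition}{\em A {\it pentagonal diagram} consists of a closed connected surface $\Sigma$ and five mutually transverse systems of curves $c_j$, $j\in\mathbb Z_5$, such that for every $j$ the systems $c_j$ and $c_{j+2}$ are disjoint and $\Sigma/(c_j\cup c_{j+2})$ is a union of spheres.}
\end{definition}

\begin{lemma}\label{lem:tiling}
Given a pentagonal diagram, there is a tiling of $\Sigma$ such that each $\Theta_j$ contains $c_j$ and collapses onto the union of $c_j$ and finitely many points.
\end{lemma}

\dimo {\it Step 1: a tiling with $c_j\subseteq\Theta_j$.} Triangulate $\Sigma$ so that all curves lie in the 1-skeleton. A vertex lies on at most two systems, and in that case their indices are consecutive. So we can assign types to the vertices in such a way that those on $c_j$ have type $j$ or $j+1$. Subdivide the edges, and assign types to the new vertices, so that the types of adjacent vertices differ by $\pm1$ and only the types $j$ and $j+1$ occur on $c_j$.

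Each triangle is now a polygon with $n\ge3$ sides, along which the type changes by steps $\pm1$. We tile every such polygon, without subdividing its boundary, by induction on $n$. The steps add up to $0$ modulo 5, so $n\ne3$.
\begin{itemize}
\item[-] If $n=4$, the types are $x,y,x,z$ in cyclic order. If $y\ne z$, use two tiles glued along their three sides that miss the corner $x$. If $y=z$, join the two vertices of type $x$ through a new vertex, whose type is the neighbour of $x$ other than $y$. This gives two polygons of the previous kind.
\item[-] If $n=5$, all steps are equal and the polygon is a tile.
\item[-] Let $n\ge6$. If two consecutive steps $v_0v_1$ and $v_1v_2$ are opposite, draw the diagonal $v_0v_3$. Otherwise all steps are equal, and we draw a diagonal $v_0v_4$. In both cases the types at the ends of the diagonal differ by $\pm1$, and the two new polygons have fewer than $n$ sides.
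\end{itemize}

{\it Step 2: removing the other edges.} Let $e$ be an edge of a tiling. By cyclic symmetry, assume that it is a $0$-side. The two tiles containing $e$, glued along $e$ only, form an octagon with corners
$$a_0,\ a_4,\ a_3,\ a_2,\ a_1,\ a'_2,\ a'_3,\ a'_4$$
in cyclic order, where the subscripts are the types and $e=a_0a_1$. Delete the interior of $e$. Inside the octagon draw three non-crossing paths
$$a_4\,b_0\,a_1,\qquad a_4\,b_3\,a'_2,\qquad a_0\,b_1\,a'_2,$$
where each $b_i$ is a new vertex of type $i$. They divide the octagon into the four tiles
$$b_0\,a_1\,a_2\,a_3\,a_4,\qquad b_0\,a_1\,a'_2\,b_3\,a_4,\qquad a_0\,b_1\,a'_2\,b_3\,a_4,\qquad a_0\,b_1\,a'_2\,a'_3\,a'_4.$$
Each $b_i$ has degree two, and its two edges belong to different graphs $\Theta_j$. So the move deletes $e$, and otherwise only adds pendant edges to the five graphs.

Apply this move in turn to every edge of the tiling of Step 1 that does not lie on the given curves. Collapsing the added edges in reverse order then reduces $\Theta_j$ to $c_j$ and finitely many vertices. \qed

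\begin{proposition}\label{prop:pentagonal}
Given a pentagonal diagram, let $\G$ be the dual graph of the tiling of Lemma \ref{lem:tiling}. Then $\G$ is a gem of a compact $4$-manifold and $F_\e(\G)=\Sigma$. The $\hat\jmath$-residues correspond to the components of $\Sigma/c_j$, and they represent the $3$-manifolds with Heegaard diagram $(\Sigma/c_j;\,c_{j+2},\,c_{j+3})$.
\end{proposition}

\dimo The surface $N_j$ consists of disks and of one annulus around each curve of $c_j$. Every set of three colors has one of the two forms in Lemma \ref{lem:residues}(ii). So all residues with three colors represent spheres, and $\G$ is a gem.

By Lemma \ref{lem:residues}(iii), the $\hat\jmath$-residues regularly embed into the components of $\Sigma/c_j$. By (G1) and Lemma \ref{lem:residues}(i), these components are Heegaard surfaces, on which $c_{j+2}$ bounds disks on one side and $c_{j+3}$ on the other. Each of these two systems cuts $\Sigma/c_j$ into planar pieces, so it determines its side. \qed

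\begin{proposition}\label{prop:converse}
Let $X$ have a $(g;k_0,k_1,k_2)$-trisection, and let $k=\max\{k_0,k_1,k_2\}$. Then there are an admissible $4$-manifold $M$, with at most two boundary components and $\bar M\cong X$, and a gem $\G$ of $M$ such that
$$\rho_\e(\G)=2g-k,\qquad d_\e(\G)\ge g-k.$$
\end{proposition}

\dimo Put $n=g-k$. By (T3), the trisection has a diagram $(F;\alpha,\beta,\gamma)$ in general position in which $(\alpha,\beta)$ is standard and has $n$ crossings. For $i\le n$, let $D_i$ be a small disk around the point $\alpha_i\cap\beta_i$, meeting only the curves $\alpha_i$ and $\beta_i$.

In $D_i$ make two small holes centered on $\beta_i$, one on each side of $\alpha_i$. Join them by a tube, so that $D_i$ becomes a once-punctured torus $T_i$. The resulting surface $\Sigma$ has genus $g+n=2g-k$. Let $m_i$ be the meridian of the $i$-th tube.

The holes cut $\beta_i$ into a short arc, which crosses $\alpha_i$ and misses $\gamma$, and a long arc, which misses $\alpha$. Close these two arcs by two disjoint arcs running along the tube. This gives disjoint curves $u_i\subset T_i$ and $v_i$ respectively. Set
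$$c_0=u,\qquad c_1=\alpha,\qquad c_2=\gamma,\qquad c_3=v\cup\{\beta_{n+1},\dots,\beta_g\},\qquad c_4=m.$$
By construction $c_j\cap c_{j+2}=\emptyset$ for all $j$. We examine the five triples $(\Sigma/c_j;c_{j+2},c_{j+3})$.
\begin{itemize}
\item[-] For $j=4$ the tubes are removed, and we get $(F;\alpha,\gamma)$.
\item[-] For $j=0$ each $T_i$ again becomes a disk. The curve $v_i$ meets this disk in one arc and agrees with $\beta_i$ outside it. So $v_i$ becomes isotopic to $\beta_i$, and in particular it is two-sided. We get $(F;\gamma,\beta)$.
\item[-] For $j=1,2,3$ the system $c_j$ has $g$ curves. By the two previous cases it does not separate $\Sigma$, so $\Sigma/c_j$ is connected of genus $n$. This surface contains $n$ disjoint pairs of two-sided curves crossing once: $(v_i,m_i)$ if $j=1$, $(m_i,u_i)$ if $j=2$, and $(u_i,\alpha_i)$ if $j=3$. These pairs form the standard genus $n$ diagram of $\mathbb S^3$. The remaining curves of the triple, if any, are parallel in $\Sigma$ to curves of $c_j$, so they bound disks in $\Sigma/c_j$.
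\end{itemize}
In each case $c_{j+2}$ cuts $\Sigma/c_j$ into planar pieces. Hence we have a pentagonal diagram.

Let $\G$ be the gem given by Proposition \ref{prop:pentagonal}, and let $M$ be the manifold it represents. The complex $K(\G)$ has five vertices. Those labelled $1,2,3$ have link $\mathbb S^3$. The links of the other two are the boundaries of two pieces of the given trisection. So $M$ is admissible and has at most two boundary components. Moreover $\rho_\e(\G)=2g-k$. By Lemma \ref{lem:residues}(i), the pairs $(m_i,u_i)$ are $n$ disjoint 4-pairs, so $d_\e(\G)\ge n$.

It remains to identify $\bar M$. Consider its trisection given by Corollary \ref{cor:trisection}. Since $c_j\subseteq\Theta_j$, Proposition \ref{prop:decomposition}(iv) and Dehn's lemma show that $\alpha\cup m$ bounds disks in $H_{02}$, that $c_3\cup u$ bounds disks in $H_{12}$, and that $\gamma\cup m$ bounds disks in $H_{01}$. Apply Lemma \ref{lem:destab} to the tori $T_i$. By the cases $j=4$ and $j=0$ above, the resulting trisection of $\bar M$ has diagram $(F;\alpha,\beta,\gamma)$. Thus $\bar M\cong X$ by (T2). \qed

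\section{Two-sided estimations of the trisection genus}\label{s:estimations}

To see that the above constructions are sharp we need lower bounds for the regular genus. The first one extends to admissible manifolds the bound proved by Basak and Casali \cite{BC} in the closed case, by the same kind of counting. For connected boundary see also \cite{CCGa}.

Given a gem $\G$ of an admissible manifold $M$, let $L_j$ be the graph spanned in $K(\G)$ by the labels $j$ and $j+2$. Let $W_j\subset\bar M$ be obtained from a regular neighbourhood of $L_j$ by replacing the cones at the singular vertices with handlebodies. After a shift of the colors, $W_j$ is the piece $H_1$ of Corollary \ref{cor:trisection}. By (T1), it is a handlebody whose genus $s_j$ satisfies
$$rk(\bar M)\le s_j\le\rho_\e(\G).$$

\begin{proposition}\label{prop:lower}
With the above notation,
\begin{equation}\label{eq:identity}
\rho_\e(\G)=2\chi(\bar M)-4+\sum_{j\in\mathbb Z_5}s_j.
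\end{equation}
Hence $\mathcal G_\infty(X)\ge2\chi(X)-4+5\,rk(X)$ for every closed $4$-manifold $X$.
\end{proposition}

\dimo Let $\G$ have $2p$ vertices and let $K(\G)$ have $V$ vertices. Put $A=\sum_jg_{j,j+1}$ and $B=\sum_jg_{j,j+2}$. Since the residues with three colors represent spheres,
$$2g_{a,b,c}=g_{a,b}+g_{a,c}+g_{b,c}-p.$$
Summing, we find that the five graphs $L_j$ have $(A+2B-5p)/2$ edges in all, and that $K(\G)$ has $(2A+B-5p)/2$ further edges. It also has $A+B$ triangles, $5p$ tetrahedra and $2p$ simplices of dimension four. Each vertex lies in two of the graphs $L_j$. Therefore
$$2\chi(\widehat M)=2V-A-B+4p,\qquad \sum_j\chi(L_j)=2V-\frac{A+2B-5p}{2}.$$
By \eqref{eq:rho},
$$2\chi(\widehat M)-\sum_j\chi(L_j)=\frac{3p-A}{2}=\rho_\e(\G)-1.$$
Replacing one cone by a handlebody of genus $b$ lowers both $2\chi(\widehat M)$ and the sum by $2b$. So $2\chi(\bar M)-\sum_j(1-s_j)=\rho_\e(\G)-1$, which is \eqref{eq:identity}. \qed

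\begin{corollary}\label{cor:efficient}
If $g_T(X)=\chi(X)-2+3\,rk(X)$, then $\mathcal G_\infty(X)=\mathcal G_2(X)=2g_T(X)-rk(X)$.
\end{corollary}

\dimo By (T1), a minimal trisection has $k_0=k_1=k_2=rk(X)$. So the upper bound of Proposition \ref{prop:converse} equals the lower bound of Proposition \ref{prop:lower}. \qed

\begin{example}{\em By a theorem of Aranda \cite{Aranda}, every finitely presented group is the fundamental group of a manifold satisfying the hypothesis of Corollary \ref{cor:efficient}. So the bound $2g_T-rk$ is attained for every fundamental group.

The twisted $\mathbb S^2$-bundle over the orientable surface of genus $a$ has a trisection of genus $2a+2$ \cite{CO}, so it satisfies the hypothesis as well. For this manifold $g_T=2a+2$ and $\mathcal G_\infty=2a+4$.}
\end{example}

When the boundary is empty or connected there is a further obstruction: a gem of small genus gives a presentation of the fundamental group with few generators and short relators.

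\begin{proposition}\label{prop:torsion}
For every closed $4$-manifold $X$,
$$\mathcal G_1(X)\ \ge\ 2\chi(X)-4+2\,rk(X)+2\log_6|\mathrm{Tors}\,H_1(X;\mathbb Z)|.$$
\end{proposition}

\dimo Choose $M$ and $\G$ with $\rho_\e(\G)=\mathcal G_1(X)$. After a shift of the colors, the singular vertex, if there is one, has label 4. By (G2) we may assume that each of the labels $0,1,2,3$ occurs on exactly one vertex.

The subcomplex $K(\hat4)$ spanned by these four vertices is a deformation retract of the complement of the vertices labelled 4. So it has the homotopy type of $M$ minus finitely many interior points. Since $X$ is obtained from $M$ by adding 3- and 4-handles, $\pi_1(K(\hat4))\cong\pi_1(X)$.

The graph $L=L_0\cup L_3\cup L_1$ is a chain with multiple edges, whose vertices are labelled $2,0,3,1$ in this order. None of them is singular, so the first Betti number of $L$ is $r=s_0+s_3+s_1$.

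Every other edge of $K(\hat4)$ lies in a tetrahedron of $K(\hat4)$. Within that tetrahedron it is homotopic, relative to its ends, to a path in $L$ that runs monotonically along the chain. Choosing one such path for each edge defines a retraction of the 1-skeleton onto $L$, which is homotopic in $K(\hat4)$ to the inclusion. Therefore $\pi_1(X)$ is the quotient of $\pi_1(L)$ by the images of the boundaries of the triangles. Each image crosses each of $L_0,L_3,L_1$ either never or once in each direction. As an element of the chain group $C_1(L)$, it thus has Euclidean norm at most $\sqrt6$.

We finish with the classical determinant estimate for torsion. Let $R$ be the subgroup of the cycle group $Z_1(L)$ generated by these elements, and let $r'\le r$ be its rank. Since $C_1(L)/Z_1(L)$ is free, $H_1(X;\mathbb Z)=Z_1(L)/R$ and $C_1(L)/R$ have the same torsion subgroup. Its order is the greatest common divisor of the $r'\times r'$ minors of the matrix of generators of $R$. By Hadamard's inequality it is at most $6^{r/2}$. The claim follows from \eqref{eq:identity}, because $s_2,s_4\ge rk(X)$. \qed

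\noindent{\it Proof of Theorem \ref{thm:main}.\ } (a) The first inequality follows from Corollary \ref{cor:trisection}, and the second holds by definition. For a trisection of genus $g=g_T(X)$, fact (T1) gives
$$\max\{k_0,k_1,k_2\}\ \ge\ \frac{g+2-\chi(X)}{3}\ \ge\ rk(X).$$
The last two inequalities now follow from Proposition \ref{prop:converse}.

(b) Let $X$ be the connected sum of $a=G-g$ copies of $\mathbb{CP}^2$ and $b=2g-G$ copies of $\mathbb S^1\times\mathbb S^3$. Each summand has a trisection of genus one \cite{GK}. So $X$ has a trisection of genus $a+b=\chi(X)-2+3\,rk(X)$. By (T1) and Corollary \ref{cor:efficient}, $g_T(X)=a+b=g$ and $\mathcal G_\infty(X)=\mathcal G_2(X)=2a+b=G$.

(c) The manifold $S_q$ has Euler characteristic 2, and Meier \cite{Meier} proved that it has a trisection of genus three. Apply (T1), Corollary \ref{cor:efficient} and Proposition \ref{prop:torsion}. \qed

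\noindent{\it Proof of Theorem \ref{thm:exact}.\ } The inequality is Proposition \ref{prop:upper}. Applied to a minimal trisection of $X$, Proposition \ref{prop:converse} gives a gem with $\rho_\e(\G)-d_\e(\G)\le g_T(X)$. For this gem equality holds. \qed

\begin{remark}{\em The spun lens spaces are not exceptional. The proof of Proposition \ref{prop:torsion} presents $\pi_1(X)$ with at most $3\,\mathcal G_1(X)$ generators and with relators of length at most six. So only finitely many groups occur for each value of $\mathcal G_1$. By Theorem \ref{thm:main}(a), among the manifolds of a given trisection genus, the strict inequality $\mathcal G_2(X)<\mathcal G_1(X)$ holds whenever $\pi_1(X)$ lies outside a finite list.}
\end{remark}

\begin{remark}\label{rem:open}{\em By Theorem \ref{thm:main}(b), no better relation holds between $g_T$ and $\mathcal G_\infty$ alone. A finer question remains: is $\mathcal G_\infty(X)$ always the minimum of $2g-\max\{k_0,k_1,k_2\}$ over all trisections of $X$? Proposition \ref{prop:converse} proves one inequality, and Corollary \ref{cor:efficient} proves equality under its hypothesis. Since $g-k_a\ge\beta_2(X)$, a positive answer would give $g_T(X)\le\mathcal G_\infty(X)-\beta_2(X)$. We have not been able to decide this, nor whether $g_T(X)=\mathcal G(X)$ forces $X$ to be $\mathbb S^4$ or a connected sum of $\mathbb S^3$-bundles over $\mathbb S^1$.}
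\end{remark}

\end{document}
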